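\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
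\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\stab}{\mathrm{Stab}(\cC)}
\newcommand{\stabalg}{\mathrm{Stab}_{\mathrm{alg}}(\cC)}
\newcommand{\tilt}{\mathrm{Tilt}(\cC)}
\newcommand{\tilto}{\mathrm{Tilt}^\circ(\cC)}

\title{Contracting finite-type stability spaces by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qiu and Woolf's theorem that a finite-type component of a space of stability conditions is contractible. If the phases of the objects of a fixed heart lie in an open interval of length $n+1$, then a change in the real part of the central charge moves them into one of length $n$. The changes which do this form a convex set, so they can be chosen continuously. No stratification or combinatorial model is needed. The argument also shows that a finite-type component is the entire stability space.

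\vskip .3cm
{\parindent=0pt \it Key words:} Stability conditions, t-structures, tilting, contractibility
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stability conditions}
Bridgeland \cite{Br07} attached to a triangulated category $\cC$ a complex manifold $\stab$ of stability conditions. A point of it is given by the heart of a bounded t-structure together with a compatible central charge $Z\colon K\cC\to\CC$, and the charge is a local coordinate. These manifolds can have non-trivial higher homotopy groups \cite{CHQY}, but in many examples they are contractible.

Qiu and Woolf \cite{QW} explained a large class of these examples. A heart is \emph{algebraic} if its objects have finite length and it has finitely many simple objects up to isomorphism, and $\stabalg$ denotes the subspace of stability conditions with algebraic heart. Happel--Reiten--Smal\o\ tilting organises the hearts into a poset $\tilt$. The main theorem of \cite{QW}, Theorem~A there, concerns a component of $\tilt$ in which each heart is algebraic and has finitely many tilts. It states that the stability conditions with these hearts form a component of $\stab$, said to be of \emph{finite-type}, and that this component is contractible. We prove it in the following form.

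\begin{theoremalpha}[Corollary~\ref{all hearts} and Theorem~\ref{main}]
\label{A}
Let $\tilto$ be a component of $\tilt$ all of whose hearts are algebraic. Then the heart of every bounded t-structure on $\cC$ belongs to $\tilto$, and the space $\stabalg=\stab$ is contractible.
\end{theoremalpha}

This contains both assertions of Qiu and Woolf's theorem. It adds that $\stab$ has no other components, and it makes no use of the finiteness of the number of tilts. The hypothesis is known to hold for
\begin{itemize}
\item locally-finite triangulated categories which have a bounded t-structure and a Grothendieck group of finite rank;
\item bounded derived categories of silting-discrete algebras, including the discrete derived categories of finite global dimension;
\item the Calabi--Yau-$N$ categories of Dynkin quivers, for $N\geq 2$;
\end{itemize}
see \S\ref{examples}. We do not revisit the faithfulness of braid group actions, which is the other subject of \cite{QW}.

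The proof in \cite{QW} stratifies $\stabalg$, determines which strata lie in the closures of which, and applies the theory of totally-normal cellular stratified spaces. It shows that $\tilto$ is a lattice with finite intervals, and concludes by a van Kampen and Mayer--Vietoris induction over finite unions of strata. For discrete derived categories Broomhead, Pauksztello and Ploog \cite{BPP} work with a poset of silting pairs instead, and \cite{PSZ,AMY} treat the silting-discrete case; these arguments also pass through the stratification. None of this machinery is used below, and the proof of Theorem~\ref{A} relies on no result from those papers. Its inputs are the basic properties of t-structures, tilts and stability conditions, and three textbook tools: flows of vector fields, partitions of unity, and Whitehead's theorem.

\subsection{Narrowing the range of phases}
Fix a heart $\cA$, and let $U(\alpha,\beta)$ be the open set of stability conditions for which all Harder--Narasimhan factors of objects of $\cA$ have phases in $(\alpha,\beta)$. These sets exhaust $\stab$, and $U(0,1)$ is a product of half planes. Since we may rotate phases, it is enough to deform $U(0,n+1)$ into $U(\frac12,n+\frac12)$ for each $n\geq1$.

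Let $\sigma\in U(0,n+1)$. With respect to the heart of $\sigma$, objects of $\cA$ have cohomology in degrees $-n,\ldots,0$. Because there are no maps of negative degree between them, a torsion structure separates their cohomology in degree $0$ from that in degree $-n$. Tilt at this torsion structure and replace $\re Z_\sigma$ by minus the length function of the tilted heart, keeping $\im Z_\sigma$ and the heart of $\sigma$ unchanged. The result lies in $U(\frac12,n+\frac12)$. This recipe is discontinuous in $\sigma$, but the real parts which have the required effect form a convex set, and so a partition of unity repairs it.

Several ingredients have appeared before. Bayer and Bridgeland \cite{BB} contract the distinguished component for a K3 surface of Picard rank one by a flow which narrows the range of phases of a skyscraper sheaf. Bapat, Deopurkar and Licata \cite{BDL} narrow ranges of phases by spherical twists to prove connectedness for Calabi--Yau-$2$ Dynkin categories. Reducing cohomological amplitude by a tilt, as in Lemma~\ref{separation} and Corollary~\ref{all hearts}, is the method of Pauksztello, Saor\'in and Zvonareva \cite[Lemmas 8 and 9]{PSZ}, who follow \cite{FMT}. Hara and Wemyss \cite{HW} use it for arbitrary objects without negative self-extensions. The convexity of the fibres obtained by fixing $\im Z$ is studied in general by Li \cite{Li}, and the use of partitions of unity to select from convex sets is classical \cite{Michael}. What seems to be new is Lemma~\ref{convex}, which realises the reduction of amplitude by a convex set of deformations of $\re Z$. It turns an argument for connectedness into one for contractibility.

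\section{Preliminaries}

We fix an essentially small triangulated category $\cC$, with Grothendieck group $K\cC$. Subcategories are full and closed under isomorphism, and $\langle\,\cdots\rangle$ denotes closure under extensions.

\subsection{t-structures}
By a \emph{heart} we always mean the heart $\cB$ of a bounded t-structure on $\cC$; see \cite[\S1.3]{BBD}. The t-structure is recovered as
\[
\cD^{\leq0}=\langle \cB[j] : j\geq0\rangle,\qquad \cD^{\geq0}=\langle \cB[j] : j\leq0\rangle,
\]
and we write $H^i\colon\cC\to\cB$ for its cohomology functors. The subcategory
\[
\cB[p,q]=\langle \cB[j] : p\leq j\leq q\rangle
\]
consists of the objects $c$ with $H^{-j}c=0$ unless $p\leq j\leq q$. Recall that $K\cB\cong K\cC$, that $\Hom(\cB,\cB[-n])=0$ for $n\geq1$, and that a heart contained in another is equal to it. The adjunctions for the truncation functors give
\begin{equation}
\label{hom}
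\Hom(x,y)\cong\Hom(H^0x,H^0y)\qquad\text{for } x\in\cD^{\leq0},\ y\in\cD^{\geq0}.
\end{equation}

\subsection{Torsion structures and tilting}
\label{tilting}
A \emph{torsion structure} on $\cB$ is a pair $(\cT,\cF)$ of subcategories such that $\Hom(\cT,\cF)=0$ and each $b\in\cB$ has a subobject $t\in\cT$ with $b/t\in\cF$. Then $\cT$ is closed under quotients and $\cF$ under subobjects. Conversely, suppose that $\cB$ is Noetherian, and that $\cT\subseteq\cB$ contains $0$ and is closed under quotients and extensions. Then $\cT$ and $\cF=\{b\in\cB : \Hom(\cT,b)=0\}$ form a torsion structure: take $t$ to be maximal among the subobjects of $b$ lying in $\cT$.

For any torsion structure the subcategory $\langle\cF[1],\cT\rangle$ is again a heart \cite[Proposition I.2.1]{HRS}. It is the \emph{right tilt} of $\cB$, and its shift $\langle\cF,\cT[-1]\rangle$ is the \emph{left tilt}. In particular $\cB[1]$ and $\cB[-1]$ are tilts of $\cB$. We shall not need the order on $\tilt$, only that two hearts lie in the same \emph{component} when a finite sequence of left and right tilts leads from one to the other.

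\subsection{Algebraic t-structures}
If $\cB$ is algebraic then its simple objects give a basis of $K\cC$. The \emph{length function} of $\cB$ is the homomorphism $\ell\colon K\cC\to\Z$ which takes the value $1$ on each of them. It is positive on the non-zero objects of $\cB$.

\begin{lemma}
\label{separation}
Let $\cA$ and $\cB$ be hearts, with $\cB$ algebraic and $\cA\subseteq\cB[0,n]$ for some $n\geq1$. Then $\cB$ has a torsion structure $(\cT,\cF)$ with
\[
\cT=\{b\in\cB : \Hom(b[n],\cA)=0\}.
\]
For every $a\in\cA$ we have $H^0a\in\cT$ and $H^{-n}a\in\cF$, where cohomology is taken with respect to $\cB$.
\end{lemma}

\begin{proof}
If $a\in\cA$ then $a\in\cD^{\leq0}$ and $a[-n]\in\cD^{\geq0}$. So by \eqref{hom} an object $b\in\cB$ lies in $\cT$ exactly when $\Hom(b,H^{-n}a)=0$ for all $a\in\cA$. This condition passes to quotients and extensions. Hence $\cT$ is part of a torsion structure, and each $H^{-n}a$ lies in $\cF$. For $a,a'\in\cA$ a second use of \eqref{hom} gives
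\[
\Hom(H^0a,H^{-n}a')\cong\Hom(a,a'[-n])=0,
\]
so that $H^0a\in\cT$.
\end{proof}

\begin{corollary}[cf.\ {\cite[Lemmas 8 and 9]{PSZ}}]
\label{all hearts}
A component $\tilto$ consisting of algebraic hearts contains every heart in $\cC$.
\end{corollary}

\begin{proof}
Let $\cA$ be a heart and let $\cB\in\tilto$. The finitely many simple objects of $\cB$ lie in $\cA[-k,k]$ for some $k$, and so all of $\cB$ does. Thus $\Hom(\cB[j],\cA)=0=\Hom(\cA,\cB[-j])$ for $j>k$, which says that $\cA\subseteq\cB[-k,k]$. After shifting $\cB$ we have $\cA\subseteq\cB[0,n]$ for some $n\geq0$.

If $n\geq1$, let $\cB'=\langle\cF[1],\cT\rangle\in\tilto$ be the tilt at the torsion structure of Lemma~\ref{separation}. Since $\cB\subseteq\cB'[-1,0]$, that lemma gives
\[
\cA\subseteq\langle\cF[n],\ \cB[j]\ (0<j<n),\ \cT\rangle\subseteq\cB'[0,n-1].
\]
By induction $\cA$ is contained in, and therefore equal to, a member of $\tilto$.
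\end{proof}

\subsection{Stability conditions}
\label{stability}
The material in this section is from \cite{Br07}. A stability condition $\sigma$ has a \emph{central charge} $Z_\sigma\in\Hom(K\cC,\CC)$ and subcategories $\cP_\sigma(\varphi)$, for $\varphi\in\R$, of \emph{semistable objects of phase $\varphi$}. The charge of a non-zero object of $\cP_\sigma(\varphi)$ lies in $\R_{>0}e^{i\pi\varphi}$, the shift raises phases by one, and $\Hom(\cP_\sigma(\varphi),\cP_\sigma(\varphi'))=0$ for $\varphi>\varphi'$. Every $c\neq0$ has a Harder--Narasimhan filtration, whose factors are semistable with phases decreasing from $\varphi^+_\sigma(c)$ to $\varphi^-_\sigma(c)$. The \emph{mass} $m_\sigma(c)>0$ is the sum of the absolute values of the charges of these factors. For an interval $I$, the objects all of whose factors have phase in $I$ form an extension-closed subcategory $\cP_\sigma I$.

The \emph{heart of $\sigma$} is $\cP_\sigma(0,1]$. Let $\HH$ be the open upper half plane and put $\HH_-=\HH\cup\R_{<0}$. Giving $\sigma$ is the same as giving a heart $\cB$ and a charge which sends the non-zero objects of $\cB$ to $\HH_-$ and has the Harder--Narasimhan property. The last condition is automatic when $\cB$ is algebraic \cite[Propositions 5.3 and 2.4]{Br07}. For $0\neq b\in\cB$ one has
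\begin{equation}
\label{phases}
\varphi_\sigma^+(b)=\max_{b'}\tfrac1\pi\arg Z_\sigma(b'),\qquad
\varphi_\sigma^-(b)=\min_{b''}\tfrac1\pi\arg Z_\sigma(b''),
\end{equation}
where $b'$ runs over the non-zero subobjects and $b''$ over the non-zero quotients of $b$. In particular, simple objects of $\cB$ are semistable. The Harder--Narasimhan factors of any $c\in\cC$ are those of the objects $(H^{-j}c)[j]$.

As usual $\stab$ is the set of \emph{locally-finite} stability conditions, those for which the categories $\cP_\sigma(\varphi-\epsilon,\varphi+\epsilon)$ have finite length for some $\epsilon>0$. In its topology, $\tau\to\sigma$ means that $\varphi_\tau^\pm(c)\to\varphi_\sigma^\pm(c)$ uniformly in $c\neq 0$, and that $Z_\tau(c)/Z_\sigma(c)\to1$ uniformly in the $\sigma$-semistable $c\neq0$. This topology is metrisable, and the mass of each object is a continuous function \cite[\S6 and Proposition 8.1]{Br07}. The group $\R$ acts continuously by \emph{rotation}: the element $\theta$ multiplies the charge by $e^{-i\pi\theta}$ and lowers every phase by $\theta$.

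\begin{theorem}[{\cite[Theorem 1.2]{Br07}}]
\label{deformation}
On each component of $\stab$, the map $\sigma\mapsto Z_\sigma$ is a local homeomorphism to a normed linear subspace of $\Hom(K\cC,\CC)$.
\end{theorem}

\section{Algebraic stability conditions}

Let $S_\cB\subseteq\stab$ be the subspace of stability conditions with heart $\cB$. Its description in the algebraic case is standard; we recall the argument for completeness.

\begin{lemma}[{\cite[Lemma 5.2]{Br09}}]
\label{chamber}
If $\cB$ is algebraic, with simple objects $s_1,\ldots,s_r$, then $\sigma\mapsto(Z_\sigma(s_1),\ldots,Z_\sigma(s_r))$ is a homeomorphism $S_\cB\to(\HH_-)^r$.
\end{lemma}

\begin{proof}
Any choice of values $Z(s_j)\in\HH_-$ defines a unique stability condition with heart $\cB$. These values lie in a sector of angle less than $\pi$, so there is $\delta>0$ with $|Z(b)|\geq\delta\,\ell(b)$ for all $b\in\cB$. In particular masses are bounded below by $\delta$, which gives local-finiteness. So the map is a continuous bijection. The same estimate shows that $Z'(b)/Z(b)\to1$ uniformly in $0\neq b\in\cB$ as $Z'\to Z$ in $(\HH_-)^r$. By \eqref{phases} the functions $\varphi^\pm$ then converge uniformly on $\cB$, and hence on $\cC$. Thus the inverse is continuous.
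\end{proof}

\subsection{Changing the real part of the charge}
Assume now that every heart in $\cC$ is algebraic. Then each component of $\stab$ contains some $S_\cB$, whose charges span $\Hom(K\cC,\CC)$. By Theorem~\ref{deformation}, $\stab$ is a metrisable smooth manifold on which $\sigma\mapsto Z_\sigma$ is a local diffeomorphism to the finite-dimensional space $\Hom(K\cC,\CC)$. Put $V=\Hom(K\cC,\R)$.

\begin{definition}
An element $v\in V$ is \emph{admissible} for $\sigma\in S_\cB$ if $Z_\sigma(s)+v(s)<0$ for each simple $s\in\cB$ of phase $1$. In that case $Z_\sigma+v$ sends all simple objects of $\cB$ to $\HH_-$, and we write $\sigma+v$ for the point of $S_\cB$ with this charge.
\end{definition}

The elements admissible for $\sigma$ form an open convex subset of $V$ containing $0$. Although the heart of $\sigma$ jumps as $\sigma$ moves, the sum $\sigma+v$ does not.

\begin{lemma}
\label{continuity}
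The set $\Omega$ of pairs $(\sigma,v)$ with $v$ admissible for $\sigma$ is open in $\stab\times V$, and $(\sigma,v)\mapsto\sigma+v$ is continuous on $\Omega$.
\end{lemma}

\begin{proof}
Consider the smooth vector field on $\stab\times V$ given in the local coordinates $(Z,v)$ by $\dot Z=v$ and $\dot v=0$. Given $(\sigma,v)$, let $J\ni 0$ be the open interval of $t\in\R$ for which $tv$ is admissible for $\sigma$. By Lemma~\ref{chamber} the path $t\mapsto(\sigma+tv,v)$ is continuous on $J$, and so it is an integral curve. As $t$ approaches a finite endpoint of $J$, the mass
\[
m_{\sigma+tv}(s)=|Z_\sigma(s)+tv(s)|
\]
of some simple object $s$ tends to zero. Masses are positive and continuous on $\stab$, so the curve cannot be extended. It is therefore the maximal integral curve through $(\sigma,v)$.

Hence $\Omega$ is the domain of the time-one map of the flow, and this map is $(\sigma,v)\mapsto(\sigma+v,v)$. The flow of a smooth vector field has open domain and is continuous \cite[Theorem 9.12]{Lee}.
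\end{proof}

\section{Finite-type components}

\subsection{The main theorem}
Suppose that some component of $\tilt$ consists of algebraic hearts. By Corollary~\ref{all hearts} all hearts are algebraic, so the previous section applies. Fix a heart $\cA$ and set
\[
U(\alpha,\beta)=\{\sigma\in\stab : \cA\subseteq\cP_\sigma(\alpha,\beta)\}.
\]
The condition need only be checked on the finitely many simple objects of $\cA$. Therefore $U(\alpha,\beta)$ is open, and $\stab$ is the increasing union of the sets $U(-n,n)$. Rotation by $\theta$ carries $U(\alpha,\beta)$ onto $U(\alpha-\theta,\beta-\theta)$.

\begin{lemma}
\label{convex}
Let $n\geq1$ be an integer and let $\sigma\in U(0,n+1)$. Then
\[
W(\sigma)=\bigl\{v\in V : v\text{ is admissible for }\sigma\text{ and }\sigma+v\in U(\tfrac12,n+\tfrac12)\bigr\}
\]
is convex and non-empty.
\end{lemma}

\begin{proof}
Let $\cB$ be the heart of $\sigma$, so that $\cA\subseteq\cP_\sigma(0,n+1]=\cB[0,n]$. For $\tau\in S_\cB$, an object $a\in\cA$ lies in $\cP_\tau(\frac12,n+\frac12)$ if and only if $H^0a\in\cP_\tau(\frac12,1]$ and $H^{-n}a\in\cP_\tau(0,\frac12)$. So by \eqref{phases} we have $\tau\in U(\frac12,n+\frac12)$ if and only if, for all $a\in\cA$,
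\begin{equation}
\label{signs}
\begin{aligned}
\re Z_\tau&<0\quad\text{on the non-zero quotients of }H^0a,\\
\re Z_\tau&>0\quad\text{on the non-zero subobjects of }H^{-n}a.
\end{aligned}
\end{equation}
When $\tau=\sigma+v$ these are affine inequalities in $v$, as are the conditions for admissibility. Hence $W(\sigma)$ is convex.

Let $(\cT,\cF)$ be the torsion structure on $\cB$ from Lemma~\ref{separation}, and let $\ell$ be the length function of the algebraic heart $\langle\cF[1],\cT\rangle$. Then $\ell$ is positive on the non-zero objects of $\cT$ and negative on those of $\cF$. Put $v=-\ell-\re Z_\sigma$, so that
\[
Z_\sigma+v=-\ell+i\im Z_\sigma .
\]
If $s\in\cB$ is simple of phase $1$, then $s[n]\in\cP_\sigma(n+1)$ has no non-zero maps to $\cA\subseteq\cP_\sigma(0,n+1)$. Thus $s\in\cT$ and $Z_\sigma(s)+v(s)=-\ell(s)<0$, which shows that $v$ is admissible. By Lemma~\ref{separation} the quotients of $H^0a$ lie in $\cT$ and the subobjects of $H^{-n}a$ lie in $\cF$. So $\tau=\sigma+v$ satisfies \eqref{signs}, and $v\in W(\sigma)$.
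\end{proof}

\begin{proposition}
\label{null}
For each integer $n\geq1$ the inclusion $U(0,n)\hookrightarrow\stab$ is null-homotopic.
\end{proposition}

\begin{proof}
The heart of any $\sigma\in U(0,1)$ contains $\cA$, and so equals it. Lemma~\ref{chamber} then identifies $U(0,1)$ with $\HH^r$, which settles the case $n=1$. By induction it suffices to show that, for $n\geq1$, the inclusion of $U(0,n+1)$ is homotopic to a map with image in $U(0,n)$.

The sets
\[
O_v=\{\sigma\in U(0,n+1) : v\in W(\sigma)\},\qquad v\in V,
\]
are open by Lemma~\ref{continuity}, and they cover $U(0,n+1)$ because each $W(\sigma)$ is non-empty. This space is metrisable, so there is a locally-finite partition of unity $(\rho_v)_{v\in V}$ subordinate to the cover. Define a continuous map $w\colon U(0,n+1)\to V$ by
\[
w(\sigma)=\sum_{v}\rho_v(\sigma)\,v .
\]
Each $v$ with $\rho_v(\sigma)\neq0$ belongs to the convex set $W(\sigma)$, so $w(\sigma)\in W(\sigma)$. In particular $t\,w(\sigma)$ is admissible for $\sigma$ when $0\leq t\leq1$. By Lemma~\ref{continuity},
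\[
(\sigma,t)\longmapsto\sigma+t\,w(\sigma)
\]
is a homotopy from the inclusion to a map with image in $U(\frac12,n+\frac12)$. Rotating by $\theta$, as $\theta$ runs from $0$ to $\frac12$, moves this image into $U(0,n)$.
\end{proof}

\begin{theorem}
\label{main}
If some component of $\tilt$ consists of algebraic hearts, then $\stab$ is contractible.
\end{theorem}

\begin{proof}
The space is non-empty by Lemma~\ref{chamber}. By compactness a map $S^k\to\stab$, where $k\geq0$, has image in some $U(-n,n)$. Rotation deforms it to a map into $U(0,2n)$, so it is null-homotopic by Proposition~\ref{null}. Thus $\stab$ is connected and all its homotopy groups vanish. A connected metrisable manifold has the homotopy type of a CW-complex \cite{Milnor}, so $\stab$ is contractible by Whitehead's theorem.
\end{proof}

\begin{remark}
The hypothesis on tilts enters Lemma~\ref{convex} by providing a linear function with opposite signs on $\cT$ and $\cF$. For a general algebraic heart there is no such function. Two non-isomorphic indecomposable representations of the Kronecker quiver with dimension vector $(1,1)$ have no non-zero maps between them, so a torsion structure separates them, and yet they have the same class in the Grothendieck group.
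\end{remark}

\subsection{Examples}
\label{examples}
We end by recording what Theorem~\ref{A} gives in the cases listed in the introduction. Earlier work is quoted here only to check its hypothesis.

\begin{example}
Let $\cC$ be locally-finite with $K\cC$ of finite rank. All its hearts are algebraic by \cite[\S4.2]{QW}, where it is deduced that $\stab$ is a disjoint union of contractible components. Theorem~\ref{A} shows that there is at most one component: $\stab$ is empty if $\cC$ has no bounded t-structure, and contractible otherwise.
\end{example}

\begin{example}
Let $\cC$ be the bounded derived category of a silting-discrete finite-dimensional algebra. By \cite[Proposition 7]{PSZ} the component of the module category consists of algebraic hearts. We recover the contractibility of $\stab$ proved in \cite{PSZ,AMY}, and in \cite{BPP,QW} for discrete derived categories of finite global dimension.
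\end{example}

\begin{example}
Let $\cC=\cD(\Gamma_NQ)$ be the Calabi--Yau-$N$ category of an ADE Dynkin quiver, with $N\geq2$. The component of the standard heart consists of algebraic hearts \cite[\S5.1]{QW}, so $\stab$ is contractible. Its connectedness, for which \cite{QW} appeals to \cite{AMY}, is here part of the conclusion.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMY}
T.~Adachi, Y.~Mizuno and D.~Yang,
\emph{Discreteness of silting objects and t-structures in triangulated categories},
Proc. Lond. Math. Soc. \textbf{118} (2019), 1--42.

\bibitem{BDL}
A.~Bapat, A.~Deopurkar and A.~M.~Licata,
\emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories},
arXiv:2108.09155.

\bibitem{BB}
A.~Bayer and T.~Bridgeland,
\emph{Derived automorphism groups of K3 surfaces of Picard rank 1},
Duke Math. J. \textbf{166} (2017), 75--124.

\bibitem{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne,
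\emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem{Br07}
T.~Bridgeland,
\emph{Stability conditions on triangulated categories},
Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem{Br09}
T.~Bridgeland,
\emph{Spaces of stability conditions},
Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80}, Part 1, Amer. Math. Soc., 2009, 1--21.

\bibitem{BPP}
N.~Broomhead, D.~Pauksztello and D.~Ploog,
\emph{Discrete derived categories II: the silting pairs CW complex and the stability manifold},
J. Lond. Math. Soc. \textbf{93} (2016), 273--300.

\bibitem{CHQY}
D.~Chen, J.~Huang, Y.~Qiu and F.~Yu,
\emph{Non-asphericity of strata of genus-one differentials and stability spaces},
arXiv:2606.24135.

\bibitem{FMT}
L.~Fiorot, F.~Mattiello and A.~Tonolo,
\emph{A classification theorem for t-structures},
J. Algebra \textbf{465} (2016), 214--258.

\bibitem{HRS}
D.~Happel, I.~Reiten and S.~O.~Smal\o,
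\emph{Tilting in abelian categories and quasitilted algebras},
Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{HW}
W.~Hara and M.~Wemyss,
\emph{Spherical objects in dimensions two and three},
arXiv:2205.11552.

\bibitem{Lee}
J.~M.~Lee,
\emph{Introduction to smooth manifolds},
2nd ed., Grad. Texts in Math. \textbf{218}, Springer, 2013.

\bibitem{Li}
C.~Li,
\emph{A real reduction of the manifold of Bridgeland stability conditions},
arXiv:2506.21995.

\bibitem{Michael}
E.~Michael,
\emph{Continuous selections. I},
Ann. of Math. \textbf{63} (1956), 361--382.

\bibitem{Milnor}
J.~Milnor,
\emph{On spaces having the homotopy type of a CW-complex},
Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem{PSZ}
D.~Pauksztello, M.~Saor\'in and A.~Zvonareva,
\emph{Contractibility of the stability manifold for silting-discrete algebras},
Forum Math. \textbf{30} (2018), 1255--1263. Numbering as in arXiv:1705.10604.

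\bibitem{QW}
Y.~Qiu and J.~Woolf,
\emph{Contractible stability spaces and faithful braid group actions},
Geom. Topol. \textbf{22} (2018), 3701--3760; arXiv:1407.5986.

\end{thebibliography}

\end{document}
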